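\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\GG}{{\mathcal G}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\numberwithin{equation}{section}

\begin{document}

\title[Semilinear equations with mollified measure data]
{Semilinear elliptic equations with mollified measure data:
a short proof of convergence}
\author{Claude}
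\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a bounded signed measure on a smooth bounded domain and let $f$ be
non-increasing in its second variable. In response to a question of Brezis,
Marcus and Ponce, Klimsiak proved that, under a uniform integrability condition
on $f$, the solutions of the Dirichlet problems
$-\Delta u=f(\cdot,u)+\rho_n\ast\mu$ converge to the solution whose datum is the
metric projection of $\mu$ onto the set of good measures. We give a short direct
proof, based on Kato's inequality and the mean value inequality for the
fundamental solution. It uses neither capacities nor the theory of reduced
measures. It also shows that for radial mollifiers, which are the ones
considered by Klimsiak, the uniform integrability condition can be omitted.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $D$ be a smooth bounded domain in $\BR^d$, $d\ge2$, and let $\mu$ be a
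bounded signed Borel measure on $D$. We consider the problem
\begin{equation}
\label{eq1.1}
-\Delta u=f(\cdot,u)+\mu\quad\text{in }D,\qquad u=0\quad\text{on }\partial D,
\end{equation}
under the standing assumption
\begin{enumerate}
\item[(H)] $f:D\times\BR\to\BR$ is a Carath\'eodory function, $f(x,\cdot)$ is
non-increasing for $x\in D$, and $f(\cdot,y)\in L^1(D)$ for each $y\in\BR$.
\end{enumerate}

Problem \eqref{eq1.1} is solvable for integrable data, but B\'enilan and Brezis
\cite{BB} showed that it may have no solution when $\mu$ is a Dirac mass. The
measures for which a solution exists are called \emph{good}, and their set is
denoted by $\GG(f)$. Whether or not $\mu$ is good, one can take mollifiers
$\rho_n$ and solve
\begin{equation}
\label{eq1.2}
-\Delta u_n=f(\cdot,u_n)+\rho_n\ast\mu\quad\text{in }D,\qquad
u_n=0\quad\text{on }\partial D.
\end{equation}
Brezis, Marcus and Ponce \cite{BMP} raised the question of the behaviour of
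$(u_n)$ as $n\to\infty$. They worked with $f$ independent of $x$ and such that
\begin{enumerate}
\item[(B)] $f(\cdot,y)=0$ a.e.\ for every $y\le0$.
\end{enumerate}
In that setting there is a largest good measure below $\mu$, the \emph{reduced
measure} $\mu^{*,f}$. If moreover $-f$ is convex, then $u_n$ tends to the
solution with datum $\mu^{*,f}$ \cite[Theorem 4.11]{BMP}.

Klimsiak \cite[Theorems 4.1 and 4.3]{K} extended this result to every $f$
satisfying (H) and the condition
\begin{enumerate}
\item[(UI)] whenever $w\in W^{1,q}_0(D)$, $1\le q<d/(d-1)$, has constant sign
and $f(\cdot,w)\in L^1(D)$, the sequence $(f(\cdot,\rho_n\ast w))$ is uniformly
integrable.
\end{enumerate}
His mollifiers are radial: $\rho_n(x)=cn^dj(n|x|)$, see \cite[(3.1)]{K}. His
theorem says that $u_n\to u^\pi$ in $L^1(D)$, where
\begin{equation}
\label{eq1.3}
-\Delta u^\pi=f(\cdot,u^\pi)+\Pi_f(\mu)\quad\text{in }D,\qquad
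u^\pi=0\quad\text{on }\partial D.
\end{equation}
Here $\Pi_f$ is the continuous metric projection onto $\GG(f)$, for the total
variation norm, that is additive on mutually singular measures. The proof in
\cite{K} passes through several successively larger classes of measures and
nonlinearities. It relies on the density in $\GG(f)$ of the measures whose Green
potential $w$ satisfies $f(\cdot,w)\in L^1(D)$ \cite[Corollary 7.3]{K:sign}, on
the monotonicity of reduced limits \cite[Theorem 7.1]{MP}, on the inverse
maximum principle, and on the behaviour of reduced measures under the
decomposition into diffuse and concentrated parts.

In this paper we prove the theorem without any of these results, and without
(UI). Our main result, Theorem \ref{th4.1}, states that for radial mollifiers
condition (H) alone implies $u_n\to u^\pi$ in $L^1(D)$. All measures and all
nonlinearities are treated at once, by means of one inequality: if $u$ is a
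limit point of $(u_n)$ and $\mu^\#:=-\Delta u-f(\cdot,u)$, then
\begin{equation}
\label{eq1.4}
\mu\wedge\nu\le\mu^\#\le\mu\vee\nu\qquad\text{for every }\nu\in\GG(f).
\end{equation}
A good measure that lies between $\mu$ and every good measure is the unique good
measure nearest to $\mu$, so \eqref{eq1.4} identifies the limit.

To prove \eqref{eq1.4} we compare $u_n$ with an approximation of the solution
$v$ corresponding to $\nu$. The obvious approximation $\rho_n\ast v$ requires
control of $f(\cdot,\rho_n\ast v)$, which is the purpose of convexity or (UI).
Instead, in the equation for $v$ we mollify only $\nu^+$, and leave $\nu^-$ and
$f(\cdot,v)$ as they are. By the mean value inequality, the function obtained in
this way lies \emph{below} $v$. The monotonicity of $f$ then provides an
integrable bound independent of $n$, and Fatou's lemma applies.

The scheme of truncating $u_n$, applying Kato's inequality, and letting first
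$n$ and then the truncation level tend to infinity comes from
\cite[Lemma 4.1]{BMP}, where the level is a constant. What we add is the choice
of a level that depends on $x$ and $n$, built from the approximation just
described. Multiplication by a factor slightly smaller than one, which we also
use, is familiar from the study of exponential nonlinearities (see, e.g.,
\cite{BLOP}). The measure $\mu^\#$ is a reduced limit in the sense of Marcus and
Ponce \cite{MP}. The projection $\Pi_f$ and its properties go back to \cite{BMP}
and \cite{K:sign}; we recover what we need from \eqref{eq1.4} in a few lines. The
only facts about \eqref{eq1.1} used without proof are the standard ones in
Section \ref{sec2.1}.

At the end of the paper we check that under (UI) the same argument covers
non-radial mollifiers, and we show by an example that radial symmetry and (UI)
cannot both be dropped.

\section{Notation and basic notions}
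\label{sec2}

We write $\MM_b(D)$ for the space of bounded signed Borel measures on $D$, with
the norm $\|\mu\|_\upsilon:=|\mu|(D)$. The symbols $\wedge$ and $\vee$ denote the
infimum and the supremum, of functions or of measures. For measures they are
computed pointwise on the densities with respect to a common dominating positive
measure. In convolutions, functions and measures on $D$ are extended by zero.
Equations and inequalities involving $\Delta$ are understood in the sense of
distributions. We set $\tilde f(x,y):=-f(x,-y)$; this function also satisfies
(H).

By \emph{mollifiers} we mean continuous functions $\rho_n\ge0$ on $\BR^d$ such
that $\int\rho_n=1$ and $\rho_n(x)=0$ for $|x|\ge1/n$. Except in Remark
\ref{rem4.3} and Example \ref{ex4.4}, \emph{they are assumed to be radial}.

\subsection{Solutions and a priori estimates}
\label{sec2.1}

\begin{definition}
A \emph{solution} of \eqref{eq1.1} is a function $u\in W^{1,1}_0(D)$ such that
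$f(\cdot,u)\in L^1(D)$ and $-\Delta u=f(\cdot,u)+\mu$ in $D$. A
\emph{supersolution} for the datum $\nu\in\MM_b(D)$ is a function $v\in L^1(D)$
such that $f(\cdot,v)\in L^1(D)$ and $-\Delta v\ge f(\cdot,v)+\nu$ in $D$.
\emph{Subsolutions} are defined by the opposite inequality.
\end{definition}

This notion of solution is equivalent to the one with test functions in
$C^2(\overline D)$ vanishing on $\partial D$, see \cite[Proposition 6.3]{Ponce}.
We impose no boundary condition on sub- and supersolutions, so those in the sense
of \cite{BMP,K} are included.

\begin{proposition}
\label{prop2.2}
\begin{enumerate}[\rm(i)]
\item If $\mu\in L^1(D)$, then \eqref{eq1.1} has a solution. In particular,
$0\in\GG(f)$.
\item For $\mu\in\MM_b(D)$, problem \eqref{eq1.1} has at most one solution $u$,
and for $1\le q<d/(d-1)$,
\begin{equation}
\label{eq2.1}
\|u\|_{W^{1,q}_0(D)}+\|f(\cdot,u)\|_{L^1(D)}
\le C(q,D)\big(\|f(\cdot,0)\|_{L^1(D)}+\|\mu\|_\upsilon\big).
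\end{equation}
\end{enumerate}
\end{proposition}

This is the classical theory of Brezis--Strauss \cite{BS} and Stampacchia; see
\cite[Appendix 4.B]{BMP} and \cite[Propositions 5.1 and 21.5]{Ponce}. For $f$
depending on $x$, see \cite[Theorem 4.7]{KR} and
\cite[Propositions 4.2 and 4.8]{K:red}.

\subsection{Reduced measures and metric projections}

If the set $\{\nu\in\GG(f):\nu\le\mu\}$ has a largest element, we denote it by
$\mu^{*,f}$. A \emph{metric projection} onto $\GG(f)$ is a map that assigns to
each $\mu\in\MM_b(D)$ a minimizer of $\|\mu-\nu\|_\upsilon$ over $\nu\in\GG(f)$.
We do not assume the existence of either object.

\section{Preparatory results}
\label{sec3}

The first lemma is a form of Kato's inequality \cite{Kato} (see also \cite{BP}).
We include the usual proof.

\begin{lemma}
\label{lm3.1}
Let $U\subset\BR^d$ be open, $w_1,w_2,h_1,h_2\in L^1(U)$ and $\gamma\in\MM_b(U)$.
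If $-\Delta w_i\ge h_i+\gamma$ in $U$ for $i=1,2$, then
\[
-\Delta(w_1\wedge w_2)\ge\one_{\{w_1\le w_2\}}h_1+\one_{\{w_1>w_2\}}h_2+\gamma
\quad\text{in }U.
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be a smooth convex function with $\Phi=0$ on $(-\infty,0]$ and
$\Phi'=1$ on $[\varepsilon,\infty)$, and put $w:=w_1-w_2$. If all the data are
smooth, then $\Delta\Phi(w)\ge\Phi'(w)\Delta w$. Since $0\le\Phi'\le1$, this gives
\[
-\Delta\big(w_1-\Phi(w)\big)\ge(1-\Phi'(w))h_1+\Phi'(w)h_2+\gamma.
\]
By mollification this inequality extends to general data, because $\Phi'$ is
bounded and continuous. As $\varepsilon\to0$, we have $\Phi(t)\to t^+$ uniformly
and $\Phi'(t)\to\one_{\{t>0\}}$ boundedly, and the lemma follows.
\end{proof}

The second lemma is the only place where radial symmetry is used. Let $N$ be the
fundamental solution of $-\Delta$ in $\BR^d$, and let $K_n:=N-\rho_n\ast N$.

\begin{lemma}
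\label{lm3.2}
For every positive $\lambda\in\MM_b(D)$,
\[
K_n\ast\lambda\ge0,\qquad K_n\ast\lambda\to0\ \text{ in }L^1(D),\qquad
-\Delta(K_n\ast\lambda)=\lambda-\rho_n\ast\lambda.
\]
\end{lemma}

\begin{proof}
The function $N$ is superharmonic in $\BR^d$ and harmonic off the origin. Since
$\rho_n$ is radial, $\rho_n\ast N(x)$ is an average of means of $N$ over spheres
with centre $x$ and radius at most $1/n$. Hence $K_n\ge0$, and $K_n(x)=0$ for
$|x|>1/n$. As $\rho_n\ast N\to N$ in $L^1_{\rm loc}(\BR^d)$, it follows that
$K_n\to0$ in $L^1(\BR^d)$. Finally, $-\Delta K_n=\delta_0-\rho_n$.
\end{proof}

We now come to the main step.

\begin{proposition}
\label{prop3.3}
Let $u_n$ solve \eqref{eq1.2}. Suppose that along a subsequence $u_n\to u$ in
$L^1(D)$, where $u$ solves \eqref{eq1.1} with $\mu$ replaced by some
$\mu^\#\in\MM_b(D)$. Let $\nu\in\MM_b(D)$.
\begin{enumerate}[\rm(i)]
\item If there is a supersolution for the datum $\nu$, then
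$\mu^\#\ge\mu\wedge\nu$.
\item If there is a subsolution for the datum $\nu$, then $\mu^\#\le\mu\vee\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (ii) is (i) applied to $\tilde f$, $-u_n$, $-\mu$ and $-\nu$. To prove
(i), let $v$ be a supersolution for $\nu$.

\emph{Step 1. Truncation.} Fix an integer $k\ge1$ and put
\[
\theta:=1-\frac1k,\qquad w:=\theta v+k,\qquad w_n:=w-\theta K_n\ast\nu^+.
\]
Note that $w=\theta v+(1-\theta)k^2$ is a convex combination of $v$ and $k^2$.
Therefore, by Lemma \ref{lm3.2},
\begin{equation}
\label{eq3.1}
w_n\le v\vee k^2,\qquad w_n\to w\ \text{ in }L^1(D),
\end{equation}
and $-\Delta w_n\ge\theta f(\cdot,v)+\theta\rho_n\ast\nu^+-\theta\nu^-$. Setting
$\gamma_n:=\rho_n\ast(\mu\wedge\theta\nu^+)-\nu^-$, we thus have
\begin{equation}
\label{eq3.2}
-\Delta u_n\ge f(\cdot,u_n)+\gamma_n,\qquad
-\Delta w_n\ge\theta f(\cdot,v)+\gamma_n.
\end{equation}
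By Lemma \ref{lm3.1},
\begin{equation}
\label{eq3.3}
-\Delta(u_n\wedge w_n)\ge h_n+\gamma_n,\qquad
h_n:=\one_{\{u_n\le w_n\}}f(\cdot,u_n)+\one_{\{u_n>w_n\}}\theta f(\cdot,v).
\end{equation}

\emph{Step 2. The limit $n\to\infty$.} On $\{u_n\le w_n\}$ we have
$f(\cdot,u_n)\ge f(\cdot,v\vee k^2)$, by \eqref{eq3.1} and the monotonicity of
$f$. Hence
\[
h_n\ge-|f(\cdot,v)|-|f(\cdot,k^2)|,
\]
and the right-hand side is integrable and independent of $n$. Pass to a further
subsequence along which $u_n\to u$ and $w_n\to w$ a.e. Then $h_n\to f(\cdot,u)$
a.e.\ on $\{u<w\}$, and $\liminf_nh_n\ge-|f(\cdot,u)|-|f(\cdot,v)|$ a.e.\ on $D$.
Moreover, $u_n\wedge w_n\to u\wedge w$ in $L^1(D)$ and
$\gamma_n\to(\mu\wedge\theta\nu^+)-\nu^-$ as distributions. Testing \eqref{eq3.3}
with non-negative functions from $C_c^\infty(D)$ and using Fatou's lemma, we get
\begin{equation}
\label{eq3.4}
-\Delta(u\wedge w)\ge\one_{\{u<w\}}f(\cdot,u)
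-\one_{\{u\ge w\}}\big(|f(\cdot,u)|+|f(\cdot,v)|\big)
+(\mu\wedge\theta\nu^+)-\nu^-.
\end{equation}

\emph{Step 3. The limit $k\to\infty$.} Since $w\ge k-|v|$, we have $w\to\infty$
a.e.\ and $|u\wedge w|\le|u|+|v|$. Also $\theta\to1$. By dominated convergence in
\eqref{eq3.4},
\[
\mu^\#=-\Delta u-f(\cdot,u)\ge(\mu\wedge\nu^+)-\nu^-.
\]
This is the desired inequality on the positive set of a Hahn decomposition of
$\nu$. Since $0\in\GG(f)$, we may also apply it with $0$ in place of $\nu$, which
gives $\mu^\#\ge\mu\wedge0$. On the negative set of $\nu$ we have
$\mu\wedge0\ge\mu\wedge\nu$, so the desired inequality holds there as well.
\end{proof}

\section{Main results}
\label{sec4}

\begin{theorem}
\label{th4.1}
Assume {\rm(H)} and let $\mu\in\MM_b(D)$. There is exactly one good measure
$\Pi_f(\mu)$ nearest to $\mu$ in total variation, and it satisfies
\begin{equation}
\label{eq4.1}
\mu\wedge\nu\le\Pi_f(\mu)\le\mu\vee\nu\qquad\text{for every }\nu\in\GG(f).
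\end{equation}
If $u_n$ solves \eqref{eq1.2} and $u^\pi$ solves \eqref{eq1.3}, then
$u_n\to u^\pi$ in $L^1(D)$.
\end{theorem}

\begin{proof}
Fix $q\in(1,d/(d-1))$. Since $\|\rho_n\ast\mu\|_{L^1(D)}\le\|\mu\|_\upsilon$,
estimate \eqref{eq2.1} shows that $(u_n)$ is bounded in $W^{1,q}_0(D)$ and that
$(f(\cdot,u_n))$ and $(\Delta u_n)$ are bounded in $L^1(D)$. So every subsequence
of $(u_n)$ has a further subsequence converging in $L^1(D)$ and a.e.\ to some
$u\in W^{1,q}_0(D)$. Then $\Delta u\in\MM_b(D)$, and $f(\cdot,u)\in L^1(D)$ by
Fatou's lemma. Thus $\mu^\#:=-\Delta u-f(\cdot,u)$ is a good measure, with
solution $u$.

Let $\nu\in\GG(f)$. The corresponding solution is both a subsolution and a
supersolution, so $\mu\wedge\nu\le\mu^\#\le\mu\vee\nu$ by Proposition
\ref{prop3.3}. This means that the density of $\mu^\#$ lies between those of
$\mu$ and $\nu$, whence
\[
\|\mu-\nu\|_\upsilon=\|\mu-\mu^\#\|_\upsilon+\|\mu^\#-\nu\|_\upsilon.
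\]
Consequently, $\mu^\#$ is strictly nearer to $\mu$ than any other good measure.
This proves the first assertion, with $\Pi_f(\mu)=\mu^\#$. By uniqueness of
solutions, $u=u^\pi$. As the limit does not depend on the subsequence, the whole
sequence $(u_n)$ converges to $u^\pi$.
\end{proof}

By Theorem \ref{th4.1} there is only one metric projection onto $\GG(f)$, so
$\Pi_f$ is the map that appears in \cite{K}. For completeness, we derive its
properties stated there. Part (ii) gives the convergence to the solution with
datum $\mu^{*,f}$ under (B), that is, \cite[Theorem 4.1]{K}.

\begin{proposition}
\label{prop4.2}
Let $\mu,\mu_1,\mu_2\in\MM_b(D)$.
\begin{enumerate}[\rm(i)]
\item $|\Pi_f(\mu_1)-\Pi_f(\mu_2)|\le|\mu_1-\mu_2|$. In particular, $\Pi_f$ is
continuous. If $\mu_1\bot\mu_2$, then
$\Pi_f(\mu_1+\mu_2)=\Pi_f(\mu_1)+\Pi_f(\mu_2)$.
\item If there is a subsolution for the datum $\mu$, then $\Pi_f(\mu)=\mu^{*,f}$.
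This is the case if $\mu\ge0$ or if {\rm(B)} holds.
\item $\Pi_f(\mu)=(\mu^+)^{*,f}-(\mu^-)^{*,\tilde f}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $a_i$ and $c_i$ be the densities of $\mu_i$ and $\Pi_f(\mu_i)$ with
respect to a common dominating measure. By \eqref{eq4.1}, $c_1\ge a_1\wedge c_2$
and $c_2\le a_2\vee c_1$. Where $c_1<c_2$, this forces $a_1\le c_1<c_2\le a_2$.
Exchanging the indices, we obtain $|c_1-c_2|\le|a_1-a_2|$. From this and
$\Pi_f(0)=0$ it follows that the variation of
$\Pi_f(\mu_1+\mu_2)-\Pi_f(\mu_1)-\Pi_f(\mu_2)$ is bounded both by $2|\mu_1|$ and
by $2|\mu_2|$. Hence it vanishes if $\mu_1\bot\mu_2$.

(ii) Proposition \ref{prop3.3}(ii) with $\nu=\mu$ gives $\Pi_f(\mu)\le\mu$. By
\eqref{eq4.1}, every good measure $\nu\le\mu$ satisfies $\nu\le\Pi_f(\mu)$. If
$\mu\ge0$, the solution with datum $0$ is a subsolution for $\mu$. If (B) holds,
the Green potential of $-\mu^-$ is one.

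(iii) Since $\GG(\tilde f)=-\GG(f)$, part (i) gives
$\Pi_f(\mu)=\Pi_f(\mu^+)-\Pi_{\tilde f}(\mu^-)$, and (ii) applies to both terms.
\end{proof}

We close with two comments on the symmetry of the mollifiers. Neither is needed
for the results above.

\begin{remark}
\label{rem4.3}
Under (UI), Theorem \ref{th4.1} holds for mollifiers that are not radial. Indeed,
(UI) is preserved when $f$ is replaced by $\tilde f$, so it suffices to prove
Proposition \ref{prop3.3}(i) when $v$ is the solution for a good measure $\nu$.
In Step 1 take
\[
w_n:=\theta\rho_n\ast v+k,\qquad\gamma_n:=\rho_n\ast(\mu\wedge\theta\nu).
\]
On any open set relatively compact in $D$ and for large $n$, \eqref{eq3.2} and
\eqref{eq3.3} hold with $\rho_n\ast f(\cdot,v)$ in place of $f(\cdot,v)$. Since
$w_n\le(\rho_n\ast v^+)\vee k^2$,
\[
h_n\ge-|f(\cdot,\rho_n\ast v^+)|-|f(\cdot,k^2)|-|\rho_n\ast f(\cdot,v)|.
\]
By (UI) applied to $v^+$, the right-hand side is uniformly integrable, and this
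is enough for Fatou's lemma. Along a subsequence on which also
$\rho_n\ast f(\cdot,v)\to f(\cdot,v)$ a.e., Step 2 gives \eqref{eq3.4} with
$\mu\wedge\theta\nu$ in place of $(\mu\wedge\theta\nu^+)-\nu^-$. Letting
$k\to\infty$ yields $\mu^\#\ge\mu\wedge\nu$.
\end{remark}

\begin{example}
\label{ex4.4}
For non-radial mollifiers, (H) alone is not sufficient. Let $D$ be the unit ball
of $\BR^3$, $\mu=\delta_0$ and $v(x)=(|x|^{-1}-1)/(4\pi)$. Choose points $x_n$
with $|x_n|=2^{-n-1}$ and mollifiers $\rho_n$ supported in the balls
$B_n:=B(x_n,8^{-n})$. Put
\[
f(x,y):=-\sum_{m\ge1}\rho_m(x)\,(y-v(x))^+.
\]
Since $\inf_{B_m}v\to\infty$, for bounded $y$ only finitely many terms are
non-zero, so (H) and (B) hold. As $f(\cdot,v)=0$, the measure $\delta_0$ is good
and $u^\pi=v$. On the other hand, the function
$s_n(x):=2^n\min\{1,8^{-n}|x-x_n|^{-1}\}$ is positive and superharmonic in
$\BR^3$, and $s_n-v\ge2^n(1-1/\pi)\ge1$ on $B_n$. Hence
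$f(\cdot,s_n)+\rho_n\le0\le-\Delta s_n$, and the comparison principle gives
$0\le u_n\le s_n\le4^{-n}|x-x_n|^{-1}$. Therefore $u_n\to0\neq u^\pi$ in
$L^1(D)$.
\end{example}

In this example $f$ depends on $x$. We make no claim about non-radial mollifiers
when $f$ is independent of $x$ and (UI) fails.

\end{document}
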